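\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{prob}[subsection]{Problem}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The smallest blocking semiovals]
{Upper and lower bounds for the smallest blocking semioval in a Desarguesian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve both known bounds for the minimal size of a blocking semioval in $\PG(2,q)$, for $q$ large. First, we construct blocking semiovals with $3q-1-2k$ points for every $k$ with $2\le k\le (q-1)^{1/3}/10$. In planes of large prime order, the smallest known examples had $3q-4$ points. Then we show that in characteristic at least $7$ a blocking semioval has at least $5q/2-5$ points, where the previous bound was $9q/4-3$. We also obtain new bounds for semi-resolving sets, and we determine the metric dimension of the Desarguesian biaffine plane up to an error of $4$.
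\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\PG(2,q)$ be the projective plane over the field $\F_q$. Given a set $B$ of points in this plane, a line is \textbf{skew} to $B$ if it contains no point of $B$, and it is a \textbf{tangent} to $B$ if it contains exactly one. We say that $B$ is a \textbf{blocking set} if it has no skew lines, and a \textbf{double blocking set} if it has neither skew lines nor tangents. The minimal size of a double blocking set is denoted by $\tau_2(q)$.

\begin{definition}
A \textbf{blocking semioval} is a blocking set having exactly one tangent at each of its points. For $q>2$, the minimal size of a blocking semioval in $\PG(2,q)$ is denoted by $b(q)$.
\end{definition}

The basic example is the \textbf{vertexless triangle}, the union of three non-concurrent lines with the three vertices removed. It has $3q-3$ points. Blocking semiovals appeared in the work of L.~M.~Batten on cryptography \cite{Bat}, and the following problem has been studied since the paper \cite{Do1} of J.~M.~Dover. For background we refer to the survey \cite{Ki}.

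\begin{prob}
\label{mainprob}
How small can a blocking semioval in $\PG(2,q)$ be?
\end{prob}

The value of $b(q)$ is known for $q\le 9$, see \cite{Do1,Do2,DMW}, and the case $q=11$ is studied in \cite{Do3}. Dover proved a lower bound of the form $2q+\sqrt{2q}-O(1)$ in all planes of order $q$, see \cite{Do2}. For Desarguesian planes, T.~H\'eger and M.~Tak\'ats \cite{HT} improved this to
\begin{equation}
\label{HTbound}
b(q)\ge \frac{9q}{4}-3 \qquad (q\ge 4).
\end{equation}
In the other direction, there are examples with $3q-4$ points for $q\ge5$, and C.~Suetake obtained smaller ones by using a proper subfield of $\F_q$, see \cite{Su1,Su2,Ki}. As far as we know, no example with fewer than $3q-4$ points was known for large primes $q$. In particular, it was open whether the vertexless triangle is optimal up to an additive constant in planes of prime order.

In this paper we show that it is not. We prove that, for all sufficiently large $q$,
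\begin{equation}
\label{summary}
\frac{5q}{2}-5\ \le\ b(q)\ \le\ 3q+1-\frac{(q-1)^{1/3}}{5}.
\end{equation}
The upper bound holds in every characteristic, and the lower bound holds for $p\ge7$. This is not a complete solution of Problem \ref{mainprob}, since we do not decide whether $b(q)/q$ tends to $3$.

In section 2 we regard the tangents of a blocking set, or the skew lines of an arbitrary set, as points of the dual plane. They satisfy a Cayley--Bacharach condition, see Proposition \ref{CB}. By deleting components from a curve of minimal degree through them, we show that under suitable numerical assumptions they lie on at most five lines, see Theorem \ref{lines}.

In section 3 we prove the upper bound in \eqref{summary}, in the more precise form of Theorem \ref{upper}. Like the earlier constructions, ours starts from a triangle. We delete $k$ points from each of two sides and about $q/k$ points, chosen partly at random, from the third. We then add points off the triangle to remove the skew lines and the superfluous tangents. No subfield or subgroup is needed.

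In section 4 we give three applications of the results of section 2. The first is the lower bound in \eqref{summary}, see Theorem \ref{lower}. As in \cite{HT}, the proof passes through a double blocking set. The second concerns semi-resolving sets. For large primes $p$, the bounds $9p/4-3$ and $3p-4$ given in \cite{HT} for their minimal size are replaced by $5p/2-6$ and $3p-1-\lfloor\sqrt{p-1}\rfloor$, see Theorem \ref{semires}. The third concerns the metric dimension of the Desarguesian biaffine plane. D.~Bartoli, H\'eger, Gy.~Kiss and Tak\'ats \cite{BHKT} showed that it is at most $3q-6$, and asked whether this is sharp. They proved the lower bound $8q/3-7$ for $q\ge7$, and $3q-9\sqrt q$ when $q=p\ge17$ or $p\ge400$. Theorem \ref{biaffine} gives the lower bound $3q-10$ for all large $q$.

\section{Tangents and skew lines}

\subsection{Preliminaries}
Throughout, ``$q$ is large'' means that $q$ exceeds an absolute constant. We use two known results on double blocking sets. Such a set is \textbf{minimal} if none of its proper subsets is a double blocking set.

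\begin{thm}[Ball, \cite{Ba}]
\label{Ball}
If $p>3$ is prime, then $\tau_2(p)\ge 5(p+1)/2$.
\end{thm}

\begin{thm}[Blokhuis, Lov\'asz, Storme, Sz\H onyi, \cite{BLSS}]
\label{modp}
Let $D$ be a minimal double blocking set in $\PG(2,q)$ with $|D|<2q+(q+3)/2$. Then every line meets $D$ in $2 \pmod p$ points.
\end{thm}

We also use the following concentration inequality.

\begin{thm}[McDiarmid, \cite{McD}]
\label{McD}
Let $N$ be a real function of $M$ independent random variables. Assume that changing one variable changes $N$ by at most $\Lambda$. Then for $t>0$ one has
$$\Pr(N\le \EE N-t)\le \exp\left(-\frac{2t^2}{M\Lambda^2}\right).$$
\end{thm}

A \textbf{form} is a homogeneous polynomial in three variables over $\F_q$.

\begin{definition}
A set $T\subset \PG(2,q)$ satisfies the \textbf{Cayley--Bacharach condition} $CB(r)$ if no form of degree $r$ is nonzero at exactly one point of $T$.
\end{definition}

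If $T$ satisfies $CB(r)$ and $E$ is a form of degree $e\le r$, then $T\setminus\{E=0\}$ satisfies $CB(r-e)$, as one sees by multiplying by $E$.

\subsection{The Cayley--Bacharach condition in the dual plane}
We identify lines with points $\xi=(\xi_0:\xi_1:\xi_2)$ of the dual plane. Claim (1) below is a version of the classical argument of Brouwer and Schrijver \cite{BS}.

\begin{prop}
\label{CB}
Let $B$ be a set of $d$ points in $\PG(2,q)$.
\begin{enumerate}
\item If $d\le 2q-2$, then the set of lines skew to $B$ satisfies $CB(2q-2-d)$.
\item If $B$ is a blocking set and $d\le 3q-2$, then the set of tangents to $B$ satisfies $CB(3q-2-d)$.
\end{enumerate}
\end{prop}

\proof
A form $\Phi$ of degree $2(q-1)$ defines a function on $\PG(2,q)$. Its sum over $\F_q^3$ is zero, since its degree is less than $3(q-1)$. Hence its sum over $\PG(2,q)$ is zero, and $\Phi$ cannot be nonzero at exactly one point of the plane.

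Let $f(\xi)=\prod_{P\in B}\langle P,\xi\rangle$ be the equation of the line arrangement dual to $B$. It is nonzero exactly at the skew lines. Taking $\Phi=fg$ with $\deg g=2q-2-d$ gives (1).

In case (2), $f$ vanishes at all rational points. Put $\xi^q=(\xi_0^q,\xi_1^q,\xi_2^q)$. The ideal of the rational points is generated by the entries of the vector product $\xi\times\xi^q$, so
$$f=\det(\xi,\xi^q,\theta)$$
for a triple $\theta$ of forms of degree $d-q-1$. The partial derivatives of $\xi^q$ are zero, and $\xi^q=\xi$ on $\F_q^3$. Therefore the gradient of $f$ agrees on $\F_q^3$ with $\omega=\xi\times\theta$, whose entries have degree $d-q$. The gradient is nonzero exactly where a single factor of $f$ vanishes, that is, at the tangents.

Suppose that a form $g$ of degree $3q-2-d$ is nonzero at exactly one tangent. Choose an entry $\omega_i$ which is nonzero there. Then $\Phi=g\omega_i$ is nonzero at exactly one point of the plane, a contradiction.
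\endproof

\subsection{Curves of minimal degree}
The next lemma is of the same type as the results of Ellia and Peskine \cite{EP}. We give a direct proof.

\begin{lem}
\label{mindeg}
Let $T\ne\emptyset$ satisfy $CB(r)$, and let $a$ be the minimal degree of a nonzero form vanishing on $T$. If $r\ge 2a-2$, then
$$|T|\ge a\left(r+\frac{7-3a}{2}\right).$$
\end{lem}

\proof
Let $F\neq0$ be a form of degree $a$ vanishing on $T$, and put $j=r+2-a\ge a$. We claim that $F$ divides every form $G\ne0$ of degree $j$ vanishing on $T$.

Otherwise $E=\gcd(F,G)$ has degree $e<a$. The set $T'=T\setminus\{E=0\}$ is nonempty by the choice of $a$, and it satisfies $CB(r-e)$. It is contained in the complete intersection $F/E=G/E=0$. This complete intersection imposes independent conditions on forms of any degree at least $(a-e)+(j-e)-2=r-2e$. Hence so does $T'$, which contradicts $CB(r-e)$.

By the claim, $T$ imposes $\binom{j+2}{2}-\binom{j-a+2}{2}=a(2j-a+3)/2$ conditions on forms of degree $j$. This number is at most $|T|$.
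\endproof

\begin{thm}
\label{lines}
Let $q$ be large and $r>q/2+3$. Assume that $T\ne\emptyset$ satisfies $CB(r)$ and that $|T|\le 28r/5$. Then $T$ is covered by $a\le5$ lines, each of which contains at least $r-2$ points of $T$ lying on none of the others. Moreover $|T|\ge a(r-4)$.
\end{thm}

\proof
Let $F\ne0$ be a form of minimal degree $a$ vanishing on $T$. It has no multiple factors. No nonzero form of degree $a-1$ vanishes on $T$, so $\binom{a+1}{2}\le|T|$ and $a=O(\sqrt r)$. Hence Lemma \ref{mindeg} applies and gives $28r/5\ge (1-o(1))ar$. Thus $a\le5$, and the same lemma gives $|T|\ge a(r-4)$.

Let $G$ be an irreducible factor of $F$ over $\F_q$, of degree $e$, and put $T_G=T\setminus\{F/G=0\}$. This set satisfies $CB(r-a+e)$. By the minimality of $a$, it is nonempty and lies on no curve of degree less than $e$. Lemma \ref{mindeg} gives
$$|T_G|\ge e\left(r-a+\frac{7-e}{2}\right).$$
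If $e\ge3$, this is at least $3q/2-O(1)$. But an irreducible curve of degree at most $5$ has at most $q+O(\sqrt q)$ rational points, by the Hasse--Weil bound. If $e=2$, we get $|T_G|\ge 2r-5>q+1$, which is impossible on an irreducible conic. Hence $e=1$ and $|T_G|\ge r-2$.
\endproof

\section{Deleting and adding points}

In this section we prove the following result.

\begin{thm}
\label{upper}
Let $q$ be large, and let $k$ be an integer such that
$$2\le k\le \frac{(q-1)^{1/3}}{10}.$$
Then $\PG(2,q)$ contains a blocking semioval with exactly $3q-1-2k$ points.
\end{thm}

The largest admissible $k$ gives the upper bound in \eqref{summary}.

We put $n=q-1$ and $L=1000$, so that the assumption on $k$ reads
\begin{equation}
\label{ksmall}
k^2\le \frac{n}{Lk}.
\end{equation}
All estimates below are uniform in $k$. We use affine coordinates $(x,y)$, with origin $O$ and line at infinity $\ell_\infty$. The point of $\ell_\infty$ on the lines of slope $m$ is denoted by $(m)$. The two axes and $\ell_\infty$ are the \textbf{sides} of a triangle with \textbf{vertices} $O$, $(0)$ and $(\infty)$. Fix a generator $g$ of $\F_q^*$, and set
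$$A=\{1,g,\ldots,g^{k-1}\},\qquad H=\{(a,0),\ (0,a^{-1}) \mid a\in A\},$$
$$W=\{(a,a^{-1})\mid a\in A,\ a\ne1\}.$$
The $2k$ points of $H$ will be deleted from the triangle, and the $k-1$ points of $W$ will be among those added.

\subsection{A random set of slopes}
Let $M=\lfloor n/(Lk^2)\rfloor$. Choose integers $e_1<\dots<e_{M+1}=e_1+n$ with $Lk^2\le e_{j+1}-e_j\le 2Lk^2$. They divide $\F_q^*$ into the \textbf{intervals}
$$I_j=\{g^e\mid e_j\le e<e_{j+1}\},\qquad 1\le j\le M.$$
Let $J=\{g^{e_1},\ldots,g^{e_M}\}$. If all the $e_j$ are shifted by a common random integer modulo $n$, a given slope falls in $J$ with probability at most $M/n\le 1/(Lk^2)$. Since $|W\times H|<2k^2$, we may assume that
\begin{equation}
\label{anchors}
\text{no line joining a point of $W$ to a point of $H$ has its slope in $J$.}
\end{equation}

Each interval is divided into $k$ \textbf{cells}, according to the residue of $e$ modulo $k$. A cell has at most $2Lk$ elements. We choose one cell in each interval, uniformly and independently, and let $C_0$ be the union of the chosen cells. Each element of $\F_q^*$ lies in $C_0$ with probability $1/k$. The exponents of consecutive elements of $C_0\cup J$ differ by at most $k$. Hence, for every outcome,
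\begin{equation}
\label{tile}
A\cdot(C_0\cup J)=\F_q^*,\qquad |C_0|\le \frac nk+M.
\end{equation}

Let $\ell$ be a line with slope in $\F_q^*$. Let $\ell^\circ$ be the set of its affine points which lie neither on an axis nor on one of the lines $x=a$, $y=a^{-1}$ with $a\in A$. Thus $q-2-2k\le|\ell^\circ|\le n$. For $z=(x,y)\in\ell^\circ$ and $h\in H\setminus\ell$, let $\sigma_h(z)$ be the slope of the line $hz$, and put
$$\lambda(z)=y/x \ \text{ if } O\notin\ell,\qquad \lambda(z)=x \ \text{ if } O\in\ell.$$
All of these are injective maps $\ell^\circ\to\F_q^*$, given by rational functions of degree one on $\ell$.

\begin{definition}
A point $z\in\ell^\circ$ is \textbf{good} for $\ell$ if $\lambda(z)\in C_0$ and $\sigma_h(z)\notin C_0$ for all $h\in H\setminus\ell$. The number of such points is denoted by $N_\ell$.
\end{definition}

\begin{lem}
\label{mean}
For every line $\ell$ with slope in $\F_q^*$, one has $\EE N_\ell\ge(1-o(1))\,n/(16k)$.
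\end{lem}

\proof
We first check that the quotient of any two of the functions $\lambda$, $\sigma_h$ is not constant on $\ell$. For any affine point $h=(u,v)\notin\ell$, the function $\sigma_h=(y-v)/(x-u)$ has its only pole at $x=u$ and its only zero at $y=v$. So its divisor determines $h$. This settles the quotients $\sigma_h/\sigma_{h'}$, and also $\sigma_h/\lambda$ when $O\notin\ell$, since then $\lambda=\sigma_O$. When $O\in \ell$, the pole of $\lambda$ is at infinity, and the pole of $\sigma_h$ is not. Thus each quotient takes each value at most twice.

Call $z\in\ell^\circ$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(a)] No $\sigma_h(z)$ lies in the cell of $\lambda(z)$.
\item[(b)] For each $j$, the number $t_j$ of points $h\in H\setminus \ell$ with $\sigma_h(z)\in I_j$ is at most $k/2$.
\end{itemize}
The quotient of two elements of a cell is of the form $g^{ki}$ with $|i|<2Lk$. Hence (a) fails for at most $2k\cdot 8Lk$ points.

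The quotient of two elements of an interval is of the form $g^e$ with $|e|<2Lk^2$. So there are at most $4k^2\cdot8Lk^2$ triples $(z,h,h')$ with $h\ne h'$ such that $\sigma_h(z)$ and $\sigma_{h'}(z)$ lie in the same interval. If $t_j>k/2$, then $t_j\ge2$, and $z$ occurs in at least $t_j(t_j-1)\ge k^2/8$ of these triples. Hence (b) fails for at most $256Lk^2$ points. As $k^2=o(n)$, there are $(1-o(1))n$ regular points.

Let $z$ be regular, with $\lambda(z)\in I_{j_0}$. The cell of $\lambda(z)$ is chosen with probability $1/k$, and by (a) it contains no $\sigma_h(z)$. We use (b), the bound $\sum t_j\le2k$, and the inequality $1-s\ge4^{-s}$ for $0\le s\le1/2$. They show that $z$ is good with probability at least
$$\frac1k\prod_{j\ne j_0}\left(1-\frac{t_j}{k}\right)\ge\frac1{16k}.$$
Summing over the regular points gives the claim.
\endproof

A single choice of cell may have a large effect on $N_\ell$, but this is unlikely. We deal with it by the standard device of a Lipschitz extension from a typical set; see \cite{Wa} for general results of this kind.

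\begin{prop}
\label{good}
For large $q$, the set $C_0$ can be chosen so that the following hold.
\begin{enumerate}
\item $N_\ell\ge n/(20k)$ for every line $\ell$ with slope in $\F_q^*$.
\item There are at most $4k$ pairs $(w,h)\in W\times H$ such that the slope of the line $wh$ is in $C_0$.
\end{enumerate}
\end{prop}

\proof
The expected number of pairs in (2) is less than $2k$, so (2) holds with probability at least $1/2$. It is enough to show that, for a fixed line $\ell$, the inequality in (1) fails with probability $o(q^{-2})$.

For a cell $E$, let $Z_E$ be the set of points $z\in\ell^\circ$ with $\sigma_h(z)\in E$ for some $h\in H\setminus\ell$. Then $|Z_E|\le4Lk^2$. Let $Y_E$ be the number of points $z\in Z_E$ with $\lambda(z)\in C_0$. Grouping these points by the interval containing $\lambda(z)$, we see that $Y_E/(2Lk)$ is a sum of independent variables with values in $[0,1]$. Its mean is at most $2$. Hence
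$$\EE\exp\big(Y_E/(2Lk)\big)\le \exp\big(2(\mathrm e-1)\big)<32.$$
Let $\Omega$ be the set of outcomes for which $Y_E\le 2Lk\log^2n$ for all cells $E$. By Markov's inequality, the complement of $\Omega$ has probability at most $32n\exp(-\log^2n)$.

Let $\rho,\rho'\in\Omega$, and let $s=\dist(\rho,\rho')$ be the number of intervals in which they differ. Consider a point $z$ which is good for $\rho$ but not for $\rho'$. Either $\lambda(z)$ lies in one of the $s$ cells chosen only by $\rho$, or $z$ is counted by $Y_E(\rho)$ for one of the $s$ cells $E$ chosen only by $\rho'$. By symmetry we get
$$|N_\ell(\rho)-N_\ell(\rho')|\le\Lambda s,\qquad\text{where } \Lambda=4Lk\log^2n.$$
For an arbitrary outcome $\rho$, put
$$N(\rho)=\min\Big\{n,\ \min_{\rho'\in\Omega}\big(N_\ell(\rho')+\Lambda\dist(\rho,\rho')\big)\Big\}.$$
Then $N=N_\ell$ on $\Omega$, so $\EE N=\EE N_\ell+o(1)$. Changing one cell changes $N$ by at most $\Lambda$, and $M\Lambda^2\le16Ln\log^4n$. Theorem \ref{McD} gives
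$$\Pr\Big(N\le\EE N-\frac{n}{100k}\Big)\le\exp\Big(-\frac{n}{8\cdot10^4\,Lk^2\log^4n}\Big).$$
This is $o(q^{-2})$, because $n/k^2\ge n^{1/3}$. Since $1/16-1/100>1/20$, Lemma \ref{mean} completes the proof.
\endproof

\subsection{The deleted points}
Fix $C_0$ as in Proposition \ref{good}. An \textbf{axis point} is an affine point of one of the two axes which is not in $H\cup\{O\}$. There are $2(n-k)$ axis points. The \textbf{spokes} of an axis point are the $k$ lines joining it to the points of $H$ on the other axis.

The spokes of $(0,v)$ have slopes $-v/a$, and those of $(u,0)$ have slopes $-1/(ua)$, where $a\in A$. By \eqref{tile}, every axis point has a spoke with slope in $C_0\cup J$. Choose one for each axis point. Distinct axis points have distinct spokes. Hence, by \eqref{anchors} and Proposition \ref{good} (2), at most $4k$ of the chosen spokes meet $W$. We replace each of these by a spoke of the same point which misses $W$. This is possible because $|W|=k-1$.

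The $2(n-k)$ resulting spokes, together with the lines $x=1$ and $y=1$, are called the \textbf{protected lines}. None of them meets $W$.

Let $C_1$ consist of the elements of $J$, the slopes of the replacement spokes, and the slopes $a^{-2}$ of the lines joining $O$ to the points of $W$. The last $k-1$ slopes are distinct, since $2k<n$. Put $C=C_0\cup C_1$. Then
\begin{equation}
\label{sizeC}
|C_1|\le M+5k,\qquad |C|\le\frac nk+2M+5k.
\end{equation}
Let $\Delta$ be obtained from the union of the three sides by deleting $O$, the points of $H$, and the points $(c)$ with $c\in C$. Thus
\begin{equation}
\label{sizeD}
|\Delta|=3q-1-2k-|C|.
\end{equation}

A line through no vertex meets the sides in three distinct points. We call it \textbf{thin} if at least two of these points have been deleted. A thin line either passes through a point of $H$ and has its slope in $C$, or joins two points of $H$ on different axes. So there are at most $2k|C|+k^2$ thin lines, and the protected spokes are among them. The other thin lines are called \textbf{targets}. By \eqref{ksmall} and \eqref{sizeC}, the number of targets is at most
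\begin{equation}
\label{targets}
2k|C|+k^2-2(n-k)\le4kM+12k^2\le\frac{16n}{Lk}.
\end{equation}

\subsection{The added points}
We now add one point for each deleted point $(c)$.

\begin{prop}
\label{add}
There is a set $Z\supset W$ of affine points off the axes with the following properties.
\begin{enumerate}
\item The map $(x,y)\mapsto y/x$ is a bijection from $Z$ to $C$.
\item No protected line meets $Z$.
\item Every target contains at least two points of $Z$.
\end{enumerate}
\end{prop}

\proof
Let $\ell$ be a target, or a line through $O$ with slope in $C$. Discard the good points of $\ell$ for which $\sigma_h(z)\in C_1$ for some $h\in H\setminus\ell$. At most $2k|C_1|\le12n/(Lk)$ points are discarded. Since $n/(20k)=50n/(Lk)$, at least $38n/(Lk)$ good points remain. We call them \emph{available}.

An available point $z$ lies on no protected line. For the lines $x=1$ and $y=1$, this holds because $z\in\ell^\circ$. A protected spoke is different from $\ell$, passes through a point $h\in H$, and has its slope in $C$. If $h\in\ell$, the spoke meets $\ell$ only in $h$. If $h\notin\ell$, it misses $z$ because $\sigma_h(z)\notin C$.

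Start with $Z=W$, and treat the targets one after the other. On each target we add two available points whose values of $y/x$ have not yet occurred. On a target we have $y/x=\lambda$, so the available points give distinct values, all of them in $C_0$. By \eqref{targets}, the total number of values used is at most
$$k+\frac{32n}{Lk}\le\frac{33n}{Lk}.$$
Hence the choice is always possible. Finally, for each $c\in C$ which has not occurred, we add one available point of the line $y=cx$.
\endproof

\begin{proof}[Proof of Theorem \ref{upper}]
Let $B=\Delta\cup Z$. By \eqref{sizeD} and Proposition \ref{add} (1), we have $|B|=3q-1-2k$. We go through all the lines of the plane.
\begin{itemize}
\item Each side contains at least two points of $B$.
\item A line $y=mx$ with $m\ne0$ is a tangent. Its point in $B$ is $(m)$ if $m\notin C$, and it is the corresponding point of $Z$ if $m\in C$.
\item A line $x=u$ with $u\ne0$ contains the point $(\infty)\in B$. It contains a second point of $B$, namely $(u,0)$ if $u\notin A$, and a point of $W$ if $u\in A\setminus\{1\}$. The line $x=1$ is protected, so it is a tangent at $(\infty)$.
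\item In the same way, $y=1$ is a tangent at $(0)$, and every other horizontal line contains at least two points of $B$.
\item A line through no vertex contains at least two points of $\Delta$ if it is not thin, and at least two points of $Z$ if it is a target. Otherwise it is a protected spoke, and it is a tangent at its axis point.
\end{itemize}
So $B$ has no skew line, and this list contains exactly one tangent at each point of $B$.
\end{proof}

\section{Applications}

\subsection{A lower bound for blocking semiovals}
H\'eger and Tak\'ats \cite{HT} proved a result of the following type, with two added points, for sets of size less than $9q/4-3$.

\begin{prop}
\label{extend}
Let $q$ be large, and let $B$ be a blocking set with at most one tangent at each of its points. If $|B|<5q/2-5$, then there are points $R_1,\ldots,R_a\notin B$, with $a\le4$, such that
\begin{enumerate}
\item every tangent to $B$ contains some $R_i$, and
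\item each $R_i$ lies on a tangent which contains no other $R_j$.
\end{enumerate}
In particular, $B\cup\{R_1,\ldots,R_a\}$ is a double blocking set.
\end{prop}

\proof
Let $T$ be the set of tangents, which we may assume to be nonempty. By Proposition \ref{CB} (2), it satisfies $CB(r)$ with $r=3q-2-|B|>q/2+3$. Moreover
$$|T|\le|B|<\frac{5q}2-5<5(r-4).$$
By Theorem \ref{lines}, $T$ is covered by $a\le4$ lines of the dual plane. They correspond to points $R_i$ satisfying (1) and (2). Each $R_i$ lies on at least $r-2>1$ tangents, so it is not in $B$.
\endproof

\begin{thm}
\label{lower}
Let $q$ be a large power of a prime $p\ge7$. Then every blocking semioval in $\PG(2,q)$ has at least $5q/2-5$ points.
\end{thm}

\proof
Let $B$ be a smaller blocking semioval, and let $R_1,\ldots,R_a$ be as in Proposition \ref{extend}. There are exactly $|B|$ tangents, so $|B|\le a(q+1)$. By \eqref{HTbound} we have $a\ge3$.

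Choose a minimal double blocking set $D\subset B\cup\{R_1,\ldots,R_a\}$. If a tangent to $B$ contains just one $R_i$, then both $R_i$ and the point of tangency belong to $D$. At most $6$ tangents contain two of the $R_i$. Hence $D$ contains every $R_i$, and $|B\setminus D|\le6$.

Write $|D|=\nu q$, so that $\nu<5/2$. By Theorem \ref{modp}, every line $\ell$ meets $D$ in $i_\ell$ points, where $i_\ell=2$ or $i_\ell\ge 2+p\ge9$.

The sum of $i_\ell-2$ over the lines through $R_i$ is $|D|-q-2$. So at least $q+1-(\nu-1)q/7$ of these lines have $i_\ell=2$. At most $9$ of them contain another $R_j$ or a point of $B\setminus D$. The rest are tangents to $B$, and they are distinct for distinct $i$. Therefore
$$\nu q+6\ge|B|\ge3\left(q-8-\frac{(\nu-1)q}{7}\right),$$
which gives $\nu\ge12/5-O(1/q)$.

On the other hand, counting incidences and pairs of points gives
$$0\le\sum_\ell(i_\ell-2)(i_\ell-9)=|D|(|D|-1)-10|D|(q+1)+18(q^2+q+1).$$
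Hence $\nu^2-10\nu+18\ge-O(1/q)$. On the interval $[12/5,5/2]$ this quadratic polynomial is at most $-6/25$. For large $q$ this is a contradiction.
\endproof

\subsection{Semi-resolving sets}
A set $S$ of points in $\PG(2,q)$ is \textbf{semi-resolving} if distinct lines have distinct intersections with $S$. Equivalently, $S$ has at most one skew line, and at most one tangent at each of its points. Let $s(q)$ be the minimal size of such a set.

\begin{thm}
\label{semires}
For large $q$, one has
$$\min\left\{\frac{5q}2-6,\ \tau_2(q)-5\right\}\le s(q)\le3q-1-\lfloor\sqrt{q-1}\rfloor.$$
In particular, $s(p)\ge5p/2-6$ for large primes $p$.
\end{thm}

\proof
Let $S$ be semi-resolving, with $|S|<5q/2-6$. If $S$ has a skew line, add one point of that line. This line becomes the only tangent at the new point. In either case we get a blocking set to which Proposition \ref{extend} applies, so $\tau_2(q)\le|S|+5$. This proves the lower bound, and the claim for primes follows from Theorem \ref{Ball}.

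For the upper bound, let $k=\lfloor\sqrt{q-1}\rfloor$, and keep the coordinates of section 3. From the union of the three sides, delete the points $(g^i,0)$ and $(0,g^{ki})$ for $0\le i<k$. Then add the points $(g^i,g^{ki})$ for $1\le i<k$. The resulting set has $3q-1-k$ points and contains $\ell_\infty$. Its only possible tangents are $x=1$, $y=1$, and the lines joining $(g^i,0)$ to $(0,g^{kj})$. The slopes $-g^{kj-i}$ of the latter are distinct, because $k^2\le q-1$. So no two tangents have the same point of tangency.
\endproof

\subsection{The metric dimension of the biaffine plane}
The \textbf{biaffine plane} $\BG(2,q)$ consists of the points and the non-vertical lines of $\AG(2,q)$. A set of vertices of its incidence graph is \textbf{resolving} if every vertex is determined by its distances to the members of this set. The minimal size of a resolving set is the \textbf{metric dimension} $\mu(q)$.

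We write a resolving set as $\mathcal P\cup\mathcal L$, where $\mathcal P$ consists of points and $\mathcal L$ of lines. By duality, we may assume that $|\mathcal P|\le|\mathcal L|$. Let $c$ be the number of vertical lines of $\AG(2,q)$ which are skew to $\mathcal P$.

\begin{prop}[Section 3, \cite{BHKT}]
\label{BHKT}
Assume that $|\mathcal P|\le|\mathcal L|$ and $|\mathcal P|+|\mathcal L|<3(q-1)$. Then the following hold.
\begin{enumerate}
\item For each $m\in\F_q$, at most one line of slope $m$ is skew to $\mathcal P$ and does not belong to $\mathcal L$.
\item All but at most two elements of $\F_q$ occur as slopes of lines in $\mathcal L$.
\item $|\mathcal P|\ge q-2$ and $|\mathcal L|\ge2(q-1)c/(c+1)$.
\end{enumerate}
\end{prop}

\begin{thm}
\label{biaffine}
For every large prime power $q$, one has
$$3q-10\le\mu(q)\le3q-6.$$
\end{thm}

\proof
The upper bound is proved in \cite{BHKT}. Assume that $|\mathcal P|+|\mathcal L|\le3q-11$, and put $r=2q-2-|\mathcal P|$. Then
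\begin{equation}
\label{Lsize}
r\ge\frac{q+7}{2},\qquad|\mathcal L|\le r+q-9.
\end{equation}
By Proposition \ref{BHKT} (3), we have $|\mathcal L|\le2q-9$, and hence $c<2q/7$.

Let $T$ be the set of lines of $\PG(2,q)$ skew to $\mathcal P$. It contains $\ell_\infty$, and it satisfies $CB(r)$ by Proposition \ref{CB} (1). Proposition \ref{BHKT} (1) gives
$$|T|\le|\mathcal L|+q+c+1<r+\frac{16q}{7}<\frac{28r}{5}.$$
By Theorem \ref{lines}, some point $R\in\ell_\infty$ lies on at least $r-2$ lines of $T$. At least $r-3$ of these are affine lines. Since $r-3>c$, they are not vertical.

By Proposition \ref{BHKT} (1), at least $r-4$ of them belong to $\mathcal L$. By Proposition \ref{BHKT} (2), the set $\mathcal L$ also contains lines of at least $q-3$ other slopes. So $|\mathcal L|\ge r+q-7$, which contradicts \eqref{Lsize}.
\endproof

\end{document}
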